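\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\title[Koblitz's conjecture for Drinfeld modules]{Twin primes on curves and Koblitz's conjecture for Drinfeld modules with complex multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\ff}{\mathfrak{f}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{abstract}
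Koblitz's conjecture predicts how often the reductions of an elliptic curve have prime order. We prove its analogue, with a power saving, for Drinfeld modules of any rank with complex multiplication whose torsion is abelian over the CM field. The constant field may be any sufficiently large field of a given odd characteristic. The main step is a proof of the twin prime conjecture on an arbitrary curve over such a field. For all constant fields with at least $107$ elements, we obtain a qualitative result after a constant twist.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Koblitz \cite{Kob} conjectured that an elliptic curve over $\mathbb{Q}$ has a prime number of points modulo infinitely many primes, unless a congruence prevents this, and that the number of such primes up to $x$ is asymptotic to a multiple of $x/\log^2x$. Zywina \cite{Zyw} corrected the constant, extended the conjecture to number fields, and allowed a fixed factor to be removed from the number of points. The conjecture holds on average \cite{BCD}, but it is open for every curve for which the constant is positive. With complex multiplication it is a twin prime problem: at a split prime the Frobenius $\pi$ is a prime of the CM field, and the number of points is the norm of $\pi-1$.

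Jain \cite{Jain} carried the question over to Drinfeld modules and obtained almost-prime results in rank two. Let $\F$ be a finite field of characteristic $p$, and let $A=\F[t]$. Let $\Phi$ be a Drinfeld $A$-module of rank $r$ and generic characteristic over a finite extension $L$ of $\F(t)$. If $\PP$ is a prime of good reduction, then $\Phi$ makes the residue field $\F_\PP$ into a finite $A$-module $\bigoplus A/a_i$, with the $a_i$ monic. The analogue of the number of points is the \emph{Euler--Poincar\'e characteristic} $N_\Phi(\PP):=\prod a_i$. Fix a finite field with $\F\subseteq\F_q\subset L$, and for monic $\tau\in A$ put
\[
\Pi_{\Phi,\tau}(n):=\#\{\PP: |\F_\PP|=q^n,\ N_\Phi(\PP)/\tau\text{ is an irreducible polynomial}\}.
\]
In Zywina's form, the prediction is as follows.

\begin{conjecture}
We have $\Pi_{\Phi,\tau}(n)=(c(n)+o(1))q^n/n^2$ for a periodic function $c$, which vanishes identically only if there is a congruence obstruction.
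\end{conjecture}

For the Carlitz module, $N_\Phi(P)=P-1$, and we recover the twin prime problem for polynomials. Hall \cite{Hall} and Pollack \cite{Pol} constructed infinitely many twin prime polynomials when $q>2$. The asymptotic formula is part of the following theorem \cite{SS1}.

\begin{theorem*}[Sawin--Shusterman]
Let $p$ be odd, let $q>685090p^2$, and let $h\in\F_q[t]$ be nonzero. The number of monic $f$ of degree $n$ with $f$ and $f+h$ irreducible is asymptotic to $\mathfrak{S}(h)q^n/n^2$, where $\mathfrak{S}(h)$ is the usual singular series.
\end{theorem*}

We treat modules of every rank with complex multiplication. Let $K$ be an extension of $\F(t)$ of degree $r$, and let $B$ be the integral closure of $A$ in $K$. We say that $\Phi$ has \emph{CM by $K$} if $\operatorname{End}_L(\Phi)=B$. In this case $K$ embeds in $L$, there is a single place $\infty$ of $K$ above the pole of $t$, and $\Phi$ is a Drinfeld $B$-module of rank one \cite[\S4.7]{Goss}. From now on $\F_q$ is the full constant field of $K$, and good reduction refers to this $B$-module.

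\begin{theorem}\label{thm:koblitz}
There is an absolute constant $C_0$ with the following property. Let $p$ be odd and $q\ge C_0^{p^2}$. Let $\Phi$ have CM by $K$, and suppose that $L(\Phi[\ff])/K$ is abelian for some nonzero proper ideal $\ff$ of $B$. Then, for each monic $\tau\in A$, there is a periodic function $c\geq0$ such that
\[
\Pi_{\Phi,\tau}(n)=c(n)\frac{q^n}{n(n-e)}+O\big(q^{(1-\delta)n}\big)\qquad(n\to\infty),
\]
where $q^e=|A/\tau|$ and $\delta=1/(32p^2)$.

Moreover, let $\Delta\in A$ be nonzero and divisible by $\tau$, by $\ff$, by the primes of bad reduction, and by the primes of $B$ that ramify in $L(\Phi[\ff])$. Then $c$ is not identically zero if and only if there is at least one prime $\PP\nmid\Delta$, of degree one over $K$, for which $N_\Phi(\PP)/\tau$ is a polynomial prime to $\Delta$.
\end{theorem}

The abelian hypothesis is automatic when $L=K$. It also holds for the sign-normalized modules of Hayes, and every module with CM by $K$ is isomorphic to one of these over the algebraic closure \cite[Chapter 7]{Goss}. For them there is no obstruction.

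\begin{corollary}\label{cor:hayes}
Let $p$ be odd and $q\ge C_0^{p^2}$. If $\Phi$ is a sign-normalized module with CM by $K$, and $L$ is the narrow Hilbert class field of $B$, then the conjecture holds for $\tau=1$ with $c\not\equiv0$.
\end{corollary}

Since $K$ may have any genus, we need the twin prime conjecture on an arbitrary curve. Bank and Foster \cite{BF} studied this in the limit $q\to\infty$. Here the curve, and with it $q$, is fixed.

Let $K$ be any function field in one variable with constant field $\F_q$, and let $S$ be a finite nonempty set of places. For a place $P$ put $|P|=q^{\deg P}$, and define
\[
\zeta_S(u):=\prod_{P\notin S}\Big(1-\frac{u^{\deg P}}{|P|}\Big)^{-1},\qquad
\rho:=\lim_{u\to1}(1-u)\zeta_S(u),
\]
\[
\mathfrak{S}:=\frac1{\rho^2}\prod_{P\notin S}\Big(1-\frac1{(|P|-1)^2}\Big).
\]
Let $\LL(E)$ be the Riemann--Roch space of the divisor $E=\sum E_PP$, and let $Z(f)$ be the part of $\dv f$ outside $S$. Put $\Lambda(Z)=\deg P$ if $Z$ is a positive multiple of a place $P$, and $\Lambda(Z)=0$ otherwise.

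\begin{theorem}\label{thm:twin}
Let $p$ be odd and $q\ge C_0^{p^2}$. Fix $K$, $S$ and an integer $b\ge1$. Let $E$ be a divisor of large degree $n$ supported on $S$. Let $f_0\in K$ be regular outside $S$, with
\[
-E_P-b\le\ord_Pf_0<-E_P,\qquad -E_P-b\le\ord_P(f_0-1)<-E_P\qquad(P\in S).
\]
Put $V=f_0+\LL(E)$. Then, uniformly in $E$ and $f_0$,
\[
\sum_{f\in V}\Lambda(Z(f))\Lambda(Z(f-1))=\mathfrak{S}|V|+O\big(q^{(1-\delta)n}\big).
\]
\end{theorem}

\begin{remark}
The threshold for $q$ does not depend on the curve, though on the projective line it is worse than that of Sawin and Shusterman. Pairs $f,f+h$ are covered by enlarging $S$ and passing to $-f/h$.
\end{remark}

Our last result allows much smaller fields, including prime fields and fields of characteristic two, and it has no abelian hypothesis. A \emph{constant twist} of $\Phi$ is a module $\lambda^{-1}\Phi\lambda$, with $\lambda\in\overline{\F}_q^\times$, that is again defined over $L$.

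\begin{theorem}\label{thm:twist}
Let $q\ge107$. Let $\Phi$ have CM by $K$, and let $L$ be the Hilbert class field of $B$. Then some constant twist $\Psi$ of $\Phi$ satisfies $\Pi_{\Psi,1}(n)\ge q^{n-o(n)}$ along an infinite sequence of $n$.
\end{theorem}

\begin{remark}
We do not prove the conjecture in full. Theorem \ref{thm:twist} does not say which twist works, and we prove nothing about modules without complex multiplication.
\end{remark}

Section \ref{sec:pairs} concerns prime pairs on a curve. It contains the proof of Theorem \ref{thm:twin} and the sieve argument needed for Theorem \ref{thm:twist}. The results on Drinfeld modules are deduced in Section \ref{sec:app}.

\section{Prime pairs on a general curve}\label{sec:pairs}

Our treatment of the M\"obius function follows the strategy of Sawin and Shusterman \cite{SS1,SS2}. On a coset of the $p$th powers, $\mu$ behaves like a quadratic character, a phenomenon studied by Conrad, Conrad and Gross in \cite{CCG} and its sequels in higher genus. The resulting short sums are controlled by the cohomology of a hyperplane complement. On a curve, we use Weil's reciprocity law for Gauss sums in place of Pellet's discriminant formula. The hyperplanes are no longer in general position, but the defect is bounded by the genus.

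\subsection{The dictionary}

Let $K$ have genus $g$. Implied constants may depend on $K$, $S$ and $b$, while $C_1$ and $C_2$ are absolute. Until \S\ref{subsec:sieve} we assume that $p$ is odd.

Effective divisors play the role of positive integers, and there are $O(q^d)$ of degree $d$. We put $\mu(Z)=(-1)^j$ if $Z$ is a sum of $j$ distinct places, and $\mu(Z)=0$ for other effective $Z$. A term $\mu(\dv f+G)$ with $f=0$ is taken to be zero. Cosets of Riemann--Roch spaces play the role of intervals and progressions. If $\deg E>2g-2$, then $|\LL(E)|=q^{\deg E+1-g}$. By Weil's Riemann hypothesis, $1/\zeta_S(u)$ is holomorphic for $|u|<q^{1/2}$.

Fix a nontrivial additive character $\psi$ of $\F_q$. For each place $P$, fix a uniformizer $z_P$. Let $\chi_P$ be the quadratic character of the residue field $\F_P$, and let $\psi_P$ be $\psi$ composed with the trace from $\F_P$. Residues of differentials include the trace to $\F_q$. For $s\in\LL(Y)$, we write $s(P)$ for the value of $z_P^{Y_P}s$ at $P$. By an \emph{elementary function} on $\F_P$ we mean one of the form
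\[
x\longmapsto\chi_P(x-\beta)^j\,\psi_P\Big(\frac{\alpha}{x-\beta}\Big)\qquad(\alpha,\beta\in\F_P,\ j\in\mathbb{Z}),
\]
which is always given the value $0$ at $x=\beta$.

Let $\varepsilon_P=|P|^{-1/2}\sum_{x\in\F_P}\psi_P(x^2)$, and let $\varepsilon$ be the corresponding normalized Gauss sum over $\F_q$. These numbers have modulus one, and the Hasse--Davenport relation reads
\begin{equation}\label{eq:HD}
\varepsilon_P=-(-\varepsilon)^{\deg P}.
\end{equation}
If a nonzero differential $\eta$ has the expansion $(az_P^j+\cdots)\,dz_P$ with $a\in\F_P^\times$, put $\gamma_P(\eta)=1$ for even $j$ and $\gamma_P(\eta)=\chi_P(a)\varepsilon_P$ for odd $j$. This is the Weil index of $x\mapsto\psi(\Res_Px^2\eta)$. Weil's reciprocity law \cite{Weil} states that
\begin{equation}\label{eq:weil}
\prod_P\gamma_P(\eta)=1.
\end{equation}

\subsection{M\"obius sums: Cosets of $p$th powers}

All of the cancellation needed for Theorem \ref{thm:twin} comes from the next result.

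\begin{proposition}\label{prop:mobius}
Let $E\le G_1$ be divisors with $\deg E\ge0$ and $\deg G_1\le N$. Let $U\subseteq\LL(G_1)$ be a coset of $\LL(E)$. Each of the following sums is $O\big(C_1^Nq^{(1-1/(2p))\deg E}\big)$.
\begin{enumerate}
\item[(i)] For $G_2\ge E$ with $\deg G_2\le N$ and $U-1\subseteq\LL(G_2)$, the sum
\[
\sum_{f\in U}\mu(\dv f+G_1)\,\mu(\dv(f-1)+G_2).
\]
\item[(ii)] For a set $D$ of places of total degree at most $N$, and any $\alpha_P\in\F_P$, the sum
\[
\sum_{\substack{f\in U\\ f(P)\ne0\ (P\in D)}}\mu(\dv f+G_1)\prod_{P\in D}\psi_P\Big(\frac{\alpha_P}{f(P)}\Big),
\]
where $f(P)$ is formed with $f$ regarded as an element of $\LL(G_1)$.
\end{enumerate}
\end{proposition}

The proof needs two lemmas. The first describes $\mu$ on a coset of $p$th powers.

\begin{lemma}\label{lem:pellet}
Let $Y$ be a divisor, let $R\ge0$, and let $F_0\in\LL(pY+R)$ have $dF_0\ne0$. Put $W=\dv(dF_0)+pY$ and $T=\supp W\cup\supp R$. Then $W\ge-2R$, and $T$ has total degree at most $2g-2+p\deg Y+3\deg R$. Moreover, for $s\in\LL(Y)$,
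\[
\mu\big(\dv(F_0+s^p)+pY+R\big)=\kappa\prod_{P\in T'}t_P(s(P)),
\]
where $\kappa$ is a constant with $|\kappa|\le1$, where $T\setminus\supp R\subseteq T'\subseteq T$, and where each $t_P$ is an elementary function of the form $\chi_P(x-\beta_P)^{W_P}$.
\end{lemma}

\begin{proof}
Put $F=F_0+s^p$ and $Z=\dv F+pY+R$. At a place $P$, write $\tilde F=z_P^{pY_P}F$. Then
\[
Z_P=\ord_P\tilde F+R_P,\qquad W_P=\ord_Pd\tilde F,\qquad dF/F=d\tilde F/\tilde F.
\]
Since $\ord_P\tilde F\ge-R_P$, we have $W\ge-2R$. The bound for $T$ follows because $T\subseteq\supp(W+2R)\cup\supp R$.

By \eqref{eq:weil},
\[
\mu(Z)=(-\varepsilon)^{-\deg Z}\prod_Pw_P,\qquad
w_P:=\mu(Z_PP)\,(-\varepsilon)^{Z_P\deg P}\,\gamma_P(d\tilde F/\tilde F)^{-1}.
\]
The degree of $Z$, the differential $d\tilde F$, and the polar part of $\tilde F$ at $P$ do not depend on $s$. There are three cases.

Suppose that $P\notin T$. Then $\tilde F$ is regular and $d\tilde F$ has order zero, so $Z_P$ is $0$ or $1$. If $Z_P=0$, then $w_P=1$. If $Z_P=1$, then $d\tilde F/\tilde F$ has a simple pole with leading coefficient $1$, and $w_P=1$ by \eqref{eq:HD}.

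Suppose that $R_P\ge2$, or that $R_P=1$ and $\tilde F$ has a pole. The polar part decides whether $Z_P\le1$. When this holds, it also determines the order and leading coefficient of $\tilde F$. So $w_P$ is independent of $s$, and we absorb it into $\kappa$.

At the remaining places, which form $T'$, the function $\tilde F$ is regular, and either $R_P=1$, or $R_P=0$ and $W_P\ge1$. If $\tilde F$ vanishes at $P$, then $Z_P\ge2$ and $w_P=0$. Otherwise $Z_P=R_P$, and $w_P$ is a constant of modulus one times $\chi_P(\tilde F(P))^{W_P}$. Finally, $\tilde F(P)=(s(P)-\beta_P)^p$ for some fixed $\beta_P$, and $\chi_P(x^p)=\chi_P(x)$.
\end{proof}

The second lemma bounds the sums that result. The vanishing argument is of the kind used by Cohen, Dimca and Orlik \cite{CDO} and in \cite{SS1,SS2}.

\begin{lemma}\label{lem:short}
Let $\deg Y\ge2g$ and $m=\dim\LL(Y)$. Let $P_0,\dots,P_j$ be places with $\sum\deg P_i=M$ and $P_i\ne P_0$ for $i\ge1$. Let $t_i$ be an elementary function on $\F_{P_i}$, with $t_0(x)=\chi_{P_0}(x-\beta_0)$. Then
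\[
\Big|\sum_{s\in\LL(Y)}\prod_{i=0}^jt_i(s(P_i))\Big|\le C_2^{M+m}q^{(m+g+1)/2}.
\]
\end{lemma}

\begin{proof}
Identify $\LL(Y)$ with $\mathbb{A}^m(\F_q)$. The conjugates of the expressions $s(P_i)-\beta_i$ are affine forms $\ell_1,\dots,\ell_M$ over $\overline{\F}_q$. The linear part of each is evaluation at a geometric point of the curve. By Riemann--Roch, evaluations at up to $m-g$ distinct points are linearly independent. Let $\ell_1$ come from $P_0$. No other form comes from the same geometric point as $\ell_1$.

Let $X\subset\mathbb{A}^m$ be the complement of the hyperplanes $\ell_i=0$, and let $\chi$ be the quadratic character of $\F_q$. Our sum is
\[
\sum_{s\in X(\F_q)}\chi\Big(\prod_i\ell_i^{e_i}\Big)\psi\Big(\sum_i\frac{a_i}{\ell_i}\Big),\qquad e_i\in\{0,1\},\quad e_1=1,\quad a_1=0.
\]
The summand is the trace function of a lisse rank one sheaf $\mathcal{G}$ of weight zero, the product of a Kummer sheaf and an Artin--Schreier sheaf. We now work over $\overline{\F}_q$. By the trace formula and Deligne's theorem \cite{Del}, the sum has modulus at most $\sum_iq^{i/2}\dim H^i_c(X,\mathcal{G})$.

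We first bound the dimensions. Katz \cite[Theorem 12]{Katz} proves a bound that includes the following. On a subscheme of $\mathbb{A}^a$ defined by $a'$ equations of degree at most two, the sheaf attached to $\chi(y)\psi(y')$, with $y,y'$ linear and $y$ invertible, has total compactly supported Betti number at most $C^{a+a'}$, where $C$ is absolute. We put $(X,\mathcal{G})$ in this form by adjoining a variable for each $1/\ell_i$ and for each partial product of $\prod\ell_i^{e_i}$. This takes at most $2M$ new variables and $2M$ equations. Hence $\sum_i\dim H^i_c(X,\mathcal{G})\le C_2^{M+m}$.

It remains to show that $H^i_c(X,\mathcal{G})=0$ for $i>m+g+1$. Embed $\mathbb{A}^m$ in $\mathbb{P}^m$ with new coordinate $x_0$, and homogenize the $\ell_i$. Let $H=\{\ell_1=0\}$, let $\iota\colon\mathbb{P}^m\setminus H\to\mathbb{P}^m$ be the inclusion, and let $\mathcal{F}$ be the extension of $\mathcal{G}$ by zero to $\mathbb{P}^m\setminus H$. We claim that $R\iota_*\mathcal{F}|_H$ is supported in dimension at most $g$.

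Let $x\in H$ and $I=\{i\ge2:\ell_i(x)=0\}$. If the forms indexed by $I$ come from at least $m-g$ distinct points of the curve, then $x$ lies in one of finitely many linear spaces of dimension $g$. Otherwise $\ell_1$ is not in the span of $x_0$ and these forms. In that case choose a linear form $\ell$ with $\ell(x)\neq0$, taking $\ell=x_0$ if possible. Then $\ell_1$ remains outside the span when $\ell$ is added: if $\ell\ne x_0$, all the other forms involved vanish at $x$.

The chart $\ell\neq0$ therefore has affine coordinates $(y,y')$, with $y=\ell_1/\ell$, in which $x_0/\ell$ and the $\ell_i/\ell$ for $i\in I$ depend only on $y'$. The functions defining $\mathcal{G}$ are $\prod(\ell_i/x_0)^{e_i}$ and $\sum a_ix_0/\ell_i$. For $i\notin I\cup\{1\}$, the function $\ell_i/\ell$ is a unit at $x$, and $x_0/\ell_i$ is regular there. So, up to a factor that is lisse near $x$, the sheaf $\mathcal{F}$ is near $x$ the external product of the quadratic Kummer sheaf in $y$ with a constructible sheaf in $y'$. The derived direct image of this Kummer sheaf from $\mathbb{G}_m$ to $\mathbb{A}^1$ vanishes at $0$. The K\"unneth formula gives $(R\iota_*\mathcal{F})_x=0$, proving the claim.

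Now consider the exact sequence
\[
H^{i-1}(H,R\iota_*\mathcal{F})\longrightarrow H^i_c(X,\mathcal{G})\longrightarrow H^i(\mathbb{P}^m\setminus H,\mathcal{F}).
\]
By Artin's theorem on affine morphisms \cite[XIV, 3.1]{SGA}, the last group vanishes for $i>m$, and $R^k\iota_*\mathcal{F}$ is supported in dimension at most $m-k$. Thus $H^a(H,R^k\iota_*\mathcal{F})=0$ unless $a\le2\min(g,m-k)\le g+m-k$. The first group therefore vanishes for $i-1>m+g$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mobius}]
We may assume that $\deg E$ is large. Choose a divisor $Y$ of degree $\lfloor(\deg E-2g-1)/p\rfloor$. Then $E-pY$ is very ample, so some $v\in\LL(E-pY)$ is not a $p$th power. Put
\[
R=E-pY+\dv v,\qquad R_i=R+G_i-E,\qquad F_1=\frac fv,\qquad F_2=\frac{f-1}v.
\]
The index $2$ is used only in case (i). The divisors $R$ and $R_i$ are effective, with $\deg R=O(1)$ and $\deg R_i\le N+O(1)$. We have $\LL(E)=v\LL(pY+R)$, and the arguments of $\mu$ are $\dv F_i+pY+R_i$.

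Partition $U$ into cosets of $\{vs^p:s\in\LL(Y)\}$. On each coset the differentials $\omega_i=dF_i$ are constant. In case (i), we have $\omega_1-\omega_2=d(1/v)\ne0$ and $1/v\in\LL(pY+R_1+R_2)$, and we put
\[
\Sigma=\supp R_1\cup\supp R_2\cup\supp\big(\dv d(1/v)+pY\big).
\]
In case (ii), put $\Sigma=\supp R_1\cup D$. By Lemma \ref{lem:pellet}, $\Sigma$ has total degree at most $7N+O(1)$. Call a coset \emph{good} if the $\omega_i$ are nonzero and $\dv\omega_1+pY$ has an odd coefficient at some place $P_0\notin\Sigma$.

\emph{Good cosets.} Lemma \ref{lem:pellet} writes each M\"obius factor as a bounded constant times a product of elementary functions of the $s(P)$. In case (ii), the factor at $P\in D$, with the condition $f(P)\ne0$, is constant if $P\in\supp R_1$. Otherwise $f(P)$ is a nonzero multiple of $(s(P)-\beta)^p$ for some $\beta$. The factor is then elementary, since an additive character composed with the $p$th power map is an additive character.

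The first M\"obius factor contributes $\chi_{P_0}(s(P_0)-\beta_{P_0})$, and nothing else contributes at $P_0$. In case (i), this holds because $z_{P_0}^{pY_{P_0}}\omega_1$ vanishes at $P_0$ while $z_{P_0}^{pY_{P_0}}(\omega_1-\omega_2)$ has order zero, so that $\dv\omega_2+pY$ has coefficient zero there. Lemma \ref{lem:short} applies with $M\le8N+O(1)$ and $m=(\deg E)/p+O(1)$. There are $|U|q^{-m}$ cosets, so the good ones contribute $O(C_2^{9N}q^{(1-1/(2p))\deg E})$.

\emph{Other cosets.} The map $f\mapsto\omega_1$ has fibres of size $O(q^{(\deg E)/p})$, since the kernel of $d$ on $\LL(pY+R)$ consists of $p$th powers. At most two values of $\omega_1$ make some $\omega_i$ vanish. For the other values to be counted, the parity of $\dv\omega_1$ is prescribed outside $\Sigma$. The functions with even divisor form a finite group modulo squares. Hence these differentials fall into $O(2^{7N})$ classes under multiplication by squares in $K^\times$.

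Fix one such value $\omega'$ of $\omega_1$, and let $y^2\omega'$ be another. Their difference is the differential of an element of $\LL(pY+R)$, so
\[
y^2-1\in\LL(J),\qquad J:=\dv\omega'+pY+2R,\qquad\deg J=\deg E+O(1).
\]
If $J_P\ge0$, this gives $\ord_Py\ge-J_P/2$. If $J_P<0$, then $P\in\supp R_1$, and $\ord_P(y\pm1)\ge-J_P$ for one choice of sign. Once the signs are chosen, $y$ lies in a single coset of $\LL(J')$, for a divisor $J'\le J/2$. So there are $O(2^Nq^{(\deg E)/2})$ choices of $y$.

The cosets that are not good therefore contain $O(2^{8N}q^{(1/2+1/p)\deg E})$ elements in all. Since $p\ge3$, we have $\frac12+\frac1p\le1-\frac1{2p}$, and the proposition follows.
\end{proof}

\subsection{Assembly of the twin prime theorem}

\begin{proof}[Proof of Theorem \ref{thm:twin}]
On $V$, the orders of $f$ and $f-1$ at the places of $S$ are constant. So the degrees $n_1$ of $Z(f)$ and $n_2$ of $Z(f-1)$ are constant and equal to $n+O(1)$. Since $\Lambda(Z)=-\sum_{0\le D\le Z}\mu(D)\deg D$, our sum is
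\begin{equation}\label{eq:expand}
\sum_{D_1,D_2}\mu(D_1)\mu(D_2)\,d_1d_2\,\mathcal{N}(D_1,D_2).
\end{equation}
Here $D_1,D_2$ run over disjoint reduced effective divisors outside $S$, of degrees $d_1,d_2$, and $\mathcal{N}(D_1,D_2)$ counts the $f\in V$ with $D_1\le Z(f)$ and $D_2\le Z(f-1)$. Put $n'=(1+\frac1{8p})n$.

\emph{The terms with $d_1+d_2>n'$.} Pass to the complementary divisors $M_1=Z(f)-D_1$ and $M_2=Z(f-1)-D_2$, of degrees $m_i=n_i-d_i$. For fixed $M_1,M_2$, the relevant $f$ form either the empty set or a coset of $\LL(E-M_1-M_2)$. We have $n-m_1-m_2\ge n/(8p)-O(1)$. Apply Proposition \ref{prop:mobius}(i) with $N=2n$ and
\[
G_1=-M_1-\sum_{P\in S}\ord_P(f_0)P,\qquad G_2=-M_2-\sum_{P\in S}\ord_P(f_0-1)P.
\]
These terms contribute
\begin{equation}\label{eq:err1}
\ll n^2C_1^{2n}\sum_{m_1,m_2}q^{m_1+m_2}q^{(1-1/(2p))(n-m_1-m_2)}\ll n^4C_1^{2n}q^{n-n/(16p^2)}.
\end{equation}

\emph{The main term.} By Serre duality, the cokernel of $\LL(E)\to\bigoplus_{P\le D_1+D_2}\F_P$ is dual, through residues, to the space of differentials $\omega$ with $\dv\omega\ge E-D_1-D_2$, including $\omega=0$. Orthogonality, Riemann--Roch and the residue theorem give
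\begin{equation}\label{eq:poisson}
\mathcal{N}(D_1,D_2)=\frac{|V|}{q^{d_1+d_2}}\sum_{\omega}\psi\Big(\sum_{P\in S}\Res_P(f_0\omega)+\sum_{P\le D_2}\Res_P\omega\Big).
\end{equation}
To sum the terms $\omega=0$, consider
\begin{align*}
\Xi(u,w)&:=\sum_{D_1,D_2}\mu(D_1)\mu(D_2)\frac{u^{d_1}w^{d_2}}{q^{d_1+d_2}}
=\prod_{P\notin S}\Big(1-\frac{u^{\deg P}+w^{\deg P}}{|P|}\Big)\\
&\phantom{:}=\frac1{\zeta_S(u)\zeta_S(w)}\prod_{P\notin S}\Big(1-\frac{(uw)^{\deg P}}{(|P|-u^{\deg P})(|P|-w^{\deg P})}\Big).
\end{align*}
This is holomorphic for $|u|,|w|<q^{1/2}$, so its coefficients are $O(q^{-(d_1+d_2)/3})$. Also $\partial_u\partial_w\Xi(1,1)=\mathfrak{S}$. The terms of \eqref{eq:expand} with $d_1+d_2\le n'$ and $\omega=0$ thus contribute $(\mathfrak{S}+O(q^{-n/4}))|V|$.

\emph{The terms with $d_1+d_2\le n'$ and $\omega\ne0$.} The substitution $f\mapsto1-f$ preserves the hypotheses and exchanges $D_1$ with $D_2$, so we may suppose that $d_1\ge d_2$. Fix $d_1$, $D_2$, and the effective divisor
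\[
H=\dv\omega-E+D_1+D_2.
\]
It has degree $d_1+d_2-n+2g-2$. Hence $d_1\ge n/2-g$, and there are $O(q^{d_1+d_2-n})$ choices of $H$.

Fix a nonzero differential $\omega_0$ and write $\omega=\omega_0/y$. Then
\[
D_1=\dv y+G,\qquad G:=H+E-D_2-\dv\omega_0,\qquad\deg G=d_1.
\]
The pairs $(D_1,\omega)$ correspond to those $y\in\LL(G)$ for which $\dv y+G$ is reduced and $y(P)\ne0$ on $S\cup\supp D_2$. The factor $\mu(\dv y+G)$ enforces the first condition.

Split $\LL(G)$ into $O(1)$ cosets of $\LL(G-b\sum_{P\in S}P)$. The coset decides whether $y(P)\neq0$ on $S$. When this holds, $\ord_P(f_0\omega)\ge-b$ for $P\in S$, so the coset also determines the first sum of residues in \eqref{eq:poisson}. At $P\le D_2$, the differential $\omega$ has at most a simple pole, and $\psi(\Res_P\omega)=\psi_P(\alpha_P/y(P))$ with $\alpha_P$ independent of $y$.

Proposition \ref{prop:mobius}(ii) now bounds the sum over $y$ by $O(C_1^{2n}q^{(1-1/(2p))d_1})$. These terms contribute
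\begin{equation}\label{eq:err2}
\ll n^2C_1^{2n}\sum_{d_1,d_2}q^{d_2}\cdot q^{n-d_1-d_2}\cdot q^{d_1+d_2-n}\cdot q^{(1-1/(2p))d_1}\ll n^4C_1^{2n}q^{n-n/(8p)}.
\end{equation}
Take $C_0=(2C_1^2)^{32}$. Then $n^4C_1^{2n}\ll q^{\delta n}$, so \eqref{eq:err1} and \eqref{eq:err2} are both $O(q^{(1-\delta)n})$.
\end{proof}

\subsection{Smaller fields: A sieve for constant shifts}\label{subsec:sieve}

We now allow any $p$, and take $S=\{\infty\}$, where $\infty$ has degree $d$. We use the sieve of Maynard \cite{May} and Tao, in the Fourier form of \cite{Polymath}. Castillo, Hall, Lemke Oliver, Pollack and Thompson \cite{CHLPT} adapted this sieve to $\F_q[t]$, and applied it to tuples of scalar multiples of a monomial. They also record Entin's observation that the resulting gap can be changed by rescaling $t$. In \S\ref{subsec:twists}, twisting will take the place of that rescaling.

\begin{proposition}\label{prop:sieve}
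Let $q\ge107$ and $k=105$, and let $c_1,\dots,c_k\in\F_q$ be distinct. Let $\ord_\infty f_0=-j$, with $f_0$ regular elsewhere. Put $V=f_0+\LL((j-1)\infty)$ and $n=jd$. As $j\to\infty$, there are at least $q^{n-o(n)}$ elements $f\in V$ for which two of the divisors $Z(f+c_i)$ are prime.
\end{proposition}

\begin{proof}
Maynard's inequality $M_{105}>4$ \cite[Proposition 4.3]{May} provides a real function $G$ supported on $\{t_i\ge0,\ \sum t_i\le1\}$ with $\sum_iJ_i>4I$, where $I=\int G^2$ and $J_i=\int(\int G\,dt_i)^2$. By approximation in $L^2$, we may take $G$ to be smooth. Fix $\theta<1/4$ with $\theta\sum J_i>I$, and put $R=\theta n$. Choose a real $F\in C_c^\infty(\mathbb{R}^k)$ with $F(t)=\int_{u\ge t}G(u)\,du$ on $[0,\infty)^k$. Set
\[
\nu(f)=\bigg(\sum_{0\le D_i\le Z(f+c_i)\ \forall i}\mu(D_1)\cdots\mu(D_k)F\Big(\frac{\deg D_1}R,\dots,\frac{\deg D_k}R\Big)\bigg)^2.
\]

Expand the square, with variables $D_i,D_i'$, and sum over $f\in V$. The congruences are compatible exactly when the divisors $\max(D_i,D_i')$ are pairwise disjoint. Their total degree is at most $2R$, so Riemann--Roch counts the solutions exactly. Write $F(t)=\int\widehat F(\xi)e^{-w\cdot t}d\xi$, with $w_i=1+\sqrt{-1}\,\xi_i$ and $\widehat F$ rapidly decaying. Put $x_i=e^{-w_i/R}$ and $y_i=e^{-w_i'/R}$. We obtain
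\[
\sum_{f\in V}\nu(f)=|V|\iint\widehat F(\xi)\widehat F(\xi')\prod_{P\ne\infty}\Big(1-\sum_{i=1}^k\frac{x_i^{\deg P}+y_i^{\deg P}-(x_iy_i)^{\deg P}}{|P|}\Big)d\xi\,d\xi'.
\]
The product is $O(R^{3k})$, so we may restrict to $|\xi|,|\xi'|\le R^{1/2}$. There it equals
\[
(\Theta+o(1))\prod_i\frac{\zeta_S(x_iy_i)}{\zeta_S(x_i)\zeta_S(y_i)}=\frac{\Theta+o(1)}{(\rho R)^k}\prod_i\frac{w_iw_i'}{w_i+w_i'},
\]
where $\Theta=\prod_{P\neq\infty}(1-k/|P|)(1-1/|P|)^{-k}$ is positive because $q>k$. Writing $1/(w_i+w_i')=\int_0^\infty e^{-(w_i+w_i')t}dt$, we find that
\begin{equation}\label{eq:S1}
\sum_{f\in V}\nu(f)=(I+o(1))\,\Theta|V|(\rho R)^{-k}.
\end{equation}

Next impose the condition that $Z(f+c_i)$ is prime. This forces $D_i=D_i'=0$. Let $M$ be a reduced divisor prime to $\infty$, of degree at most $n$. The elements of $V$ in an invertible class modulo $M$ correspond, through $Z$, to the effective divisors in one ray class modulo $M+\infty$. The number of ray classes of degree $n$ is $\rho q^n|V|^{-1}\prod_{P\le M}(|P|-1)$. By the Riemann hypothesis for ray class characters \cite[Chapter 9]{Rosen}, each contains
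\[
\frac{|V|}{\rho n\prod_{P\le M}(|P|-1)}+O(q^{n/2})
\]
primes. The errors total $O(n^{2k}q^{2R+n/2})$, which is negligible. The main term is computed as before, with $k-1$ indices and with denominators $|P|-1$, and this leaves $\Theta$ unchanged. Hence
\begin{equation}\label{eq:S2}
\sum_{\substack{f\in V\\ Z(f+c_i)\text{ prime}}}\nu(f)=(\theta J_i+o(1))\,\Theta|V|(\rho R)^{-k}.
\end{equation}

Sum \eqref{eq:S2} over $i$ and subtract \eqref{eq:S1}. The $f$ giving at least two primes have total weight $\gg q^nn^{-k}$. A divisor of degree $n$ has $o(n)$ distinct prime factors, so $\nu(f)\le q^{o(n)}$, and the result follows.
\end{proof}

\section{Applications to Drinfeld modules}\label{sec:app}

Let $\Phi$ have CM by $K$, so that $B^\times=\F_q^\times$. The link with prime pairs is the following standard fact.

\begin{lemma}\label{lem:frob}
Let $\PP$ be a prime of good reduction above the prime $\mathfrak{p}$ of $B$. The Frobenius of the reduction is $\Phi_{\pi_\PP}$ for some $\pi_\PP\in B$ that generates $\mathfrak{p}^{[\F_\PP:\F_\mathfrak{p}]}$. The polynomial $N_\Phi(\PP)$ generates the norm to $A$ of the ideal $(\pi_\PP-1)$.
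\end{lemma}

\begin{proof}
The reduction is a $B$-module of rank one, so its endomorphism ring is $B$, and its Frobenius is some $\Phi_\pi$. As $\Phi_\pi$ has no nonzero roots and has degree $|\F_\PP|$, the ideal $(\pi)$ is the stated power of $\mathfrak{p}$. The roots of $\Phi_{\pi-1}$ are the elements of $\F_\PP$. Since $\pi-1$ is prime to $\mathfrak{p}$, they form a module isomorphic to $B/(\pi-1)$.
\end{proof}

In a fixed finite extension, only $O(q^{n/2})$ primes of norm $q^n$ have relative degree greater than one. We may therefore ignore such primes, both for $L/K$ and for $K/\F(t)$.

\subsection{The asymptotic formula}

\begin{proof}[Proof of Theorem \ref{thm:koblitz}]
Let $S$ consist of $\infty$ and the primes of $B$ dividing $\Delta$. Put $L'=L(\Phi[\ff])$ and
\[
\mathcal{J}=K_\infty^\times\times\prod_{P\in S\setminus\{\infty\}}\mathcal{O}_P^\times,
\]
where $\mathcal{O}_P$ is the completed local ring. By Artin reciprocity, there is a continuous homomorphism $\sigma\colon\mathcal{J}\to\operatorname{Gal}(L'/K)$ that sends each $f\in B$ prime to $\Delta$ to the Artin symbol of $fB$. Let $\Gamma$ be the set of $x\in\mathcal{J}$ for which $\sigma(x)$ fixes $L$ and acts on $\Phi[\ff]$ as multiplication by $x\bmod\ff$. This is an open subgroup of finite index.

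Suppose that $f\in B$ generates a prime outside $S$. We claim that the number of $\PP$ with $\pi_\PP=f$ is $[L:K]$ if $f\in\Gamma$, and is zero otherwise. Such a $\PP$ has degree one over $K$, and a prime of degree one above $fB$ exists exactly when $\sigma(f)$ fixes $L$. In that case there are $[L:K]$ of them. Each has $\pi_\PP\in\F_q^\times f$, and $\sigma(f)$ acts on $\Phi[\ff]$ as $\pi_\PP$. Since $\F_q^\times$ embeds in $(B/\ff)^\times$, the claim follows.

Let $\Omega$ be the set of $x\in\Gamma$ for which $\prod_{P\in S\setminus\{\infty\}}P^{\ord_P(x_P-1)}$ has norm $\tau A$. Let $\Omega_n$ be the set of $f\in B\cap\Omega$ with $|B/f|=q^n$. Lemma \ref{lem:frob} and the claim give
\[
\Pi_{\Phi,\tau}(n)=[L:K]\cdot\#\{f\in\Omega_n: Z(f)\text{ and }Z(f-1)\text{ are prime}\}+O(q^{n/2}).
\]

Choose $b$ so large that $\Omega$ is stable under $\prod_{P\in S}(1+z_P^b\mathcal{O}_P)$, and that $\ord_P(x_P-1)<b$ for all $x\in\Omega$ and all finite $P\in S$. The set $\Omega_n$ is empty unless $n=j\deg\infty$ with $j$ an integer. It is then a disjoint union of $O(1)$ cosets of $\LL(E)$, where $E=j\infty-b\sum_{P\in S}P$. Each of these satisfies the hypotheses of Theorem \ref{thm:twin}.

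For large $n$, Riemann--Roch shows that every prescribed set of local classes is attained. Also, $\Omega$ is stable under some positive power of $z_\infty\in K_\infty^\times$. It follows that $|\Omega_n|=\beta(n)q^n$ for large $n$, where $\beta$ is periodic and is identically zero only if $\Omega$ is empty.

On $\Omega_n$, the divisors $Z(f)$ and $Z(f-1)$ have degrees $n$ and $n-e$, and proper prime powers account for $O(q^{n/2})$ values of $f$. Theorem \ref{thm:twin} now gives the asymptotic formula, with
\[
c(n)=[L:K]\,\mathfrak{S}\,\beta(n).
\]
Here $\mathfrak{S}>0$. A prime $\PP$ as in the last part of the theorem has $\pi_\PP\in\Omega$, so its existence gives $c\not\equiv0$. Conversely, if $c\not\equiv0$, the asymptotic formula supplies such primes.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hayes}]
By Hayes's theory \cite[\S\S7.4--7.5]{Goss}, the extension $L(\Phi[\ff])/K$ is abelian. Moreover, if $f\in B$ has sign one and is prime to $\ff$, then the Artin symbol of $fB$ fixes $L$ and acts on $\Phi[\ff]$ as $f$. As $q\ge3$, we may choose $f$ of sign one with $f\not\equiv0,1$ modulo each prime dividing $\Delta$. For $\tau=1$, this $f$ lies in $\Omega$.
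\end{proof}

\subsection{Constant twists}\label{subsec:twists}

\begin{proof}[Proof of Theorem \ref{thm:twist}]
Let $d=\deg\infty$. The Hilbert class field $L$ is the maximal unramified abelian extension of $K$ in which $\infty$ splits completely. Its constant field is $\F_{q^d}$, and the principal primes of $B$ split completely in it.

For $u\in\F_q^\times$, choose $\lambda$ with $\lambda^{q^d-1}=u$, and put $\Phi^u=\lambda^{-1}\Phi\lambda$. Since $\lambda^{q-1}\in\F_{q^d}$, this is a constant twist. Suppose that $|\F_\PP|=q^{jd}$ with $j\equiv1\pmod{q-1}$. Conjugation by $\lambda$ multiplies the Frobenius of $\F_\PP$ by $\lambda^{q^{jd}-1}=u$. So the Frobenius element of $\Phi^u$ at $\PP$ is $u^{-1}\pi_\PP$.

Let $j$ be large and congruent to $1$ modulo $q-1$, and put $n=jd$. By Proposition \ref{prop:sieve}, there are distinct $c,c'\in\F_q$ and at least $q^{n-o(n)}$ elements $f$ for which $f+c$ and $f+c'$ generate primes of degree $n$. We may assume that the second prime has degree one over $A$. Put
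\[
\pi=\frac{f+c}{c-c'},\qquad\text{so that}\qquad\pi-1=\frac{f+c'}{c-c'}.
\]
A prime $\PP$ above $\pi B$ has $\pi_\PP=u\pi$ for some $u\in\F_q^\times$. The Frobenius element of $\Phi^u$ at $\PP$ is then $\pi$, and $N_{\Phi^u}(\PP)$ is irreducible by Lemma \ref{lem:frob}. Hence $\sum_u\Pi_{\Phi^u,1}(n)\ge q^{n-o(n)}$. One value of $u$ gives the largest term for infinitely many $n$, and we take $\Psi=\Phi^u$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{SGA} M.~Artin, A.~Grothendieck, and J.-L. Verdier. {\em Th\'eorie des topos et cohomologie \'etale des sch\'emas (SGA 4), Tome 3}. Lecture Notes in Math. 305, Springer, 1973.

\bibitem{BCD} A.~Balog, A.~C. Cojocaru, and C.~David. Average twin prime conjecture for elliptic curves. {\em Amer. J. Math.}, 133:1179--1229, 2011.

\bibitem{BF} E.~Bank and T.~Foster. Correlations between primes in short intervals on curves over finite fields. Preprint, 2017.

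\bibitem{CHLPT} A.~Castillo, C.~Hall, R.~J. Lemke Oliver, P.~Pollack, and L.~Thompson. Bounded gaps between primes in number fields and function fields. {\em Proc. Amer. Math. Soc.}, 143:2841--2856, 2015.

\bibitem{CDO} D.~C. Cohen, A.~Dimca, and P.~Orlik. Nonresonance conditions for arrangements. {\em Ann. Inst. Fourier}, 53:1883--1896, 2003.

\bibitem{CCG} B.~Conrad, K.~Conrad, and R.~Gross. Prime specialization in genus 0. {\em Trans. Amer. Math. Soc.}, 360:2867--2908, 2008.

\bibitem{Del} P.~Deligne. La conjecture de Weil. II. {\em Publ. Math. IH\'ES}, 52:137--252, 1980.

\bibitem{Goss} D.~Goss. {\em Basic structures of function field arithmetic}. Springer, 1996.

\bibitem{Hall} C.~Hall. $L$-functions of twisted Legendre curves. {\em J. Number Theory}, 119:128--147, 2006.

\bibitem{Jain} L.~K. Jain. {\em Koblitz's conjecture for the Drinfeld module}. Master's thesis, University of Waterloo, 2008.

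\bibitem{Katz} N.~M. Katz. Sums of Betti numbers in arbitrary characteristic. {\em Finite Fields Appl.}, 7:29--44, 2001.

\bibitem{Kob} N.~Koblitz. Primality of the number of points on an elliptic curve over a finite field. {\em Pacific J. Math.}, 131:157--165, 1988.

\bibitem{May} J.~Maynard. Small gaps between primes. {\em Ann. of Math. (2)}, 181:383--413, 2015.

\bibitem{Pol} P.~Pollack. An explicit approach to Hypothesis H for polynomials over a finite field. In {\em Anatomy of integers}, CRM Proc. Lecture Notes 46, pages 259--273. Amer. Math. Soc., 2008.

\bibitem{Polymath} D.~H.~J. Polymath. Variants of the Selberg sieve, and bounded intervals containing many primes. {\em Res. Math. Sci.}, 1:Art. 12, 2014.

\bibitem{Rosen} M.~Rosen. {\em Number theory in function fields}. Springer, 2002.

\bibitem{SS1} W.~Sawin and M.~Shusterman. On the Chowla and twin primes conjectures over $\F_q[T]$. {\em Ann. of Math. (2)}, 196:457--506, 2022.

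\bibitem{SS2} W.~Sawin and M.~Shusterman. M\"obius cancellation on polynomial sequences and the quadratic Bateman--Horn conjecture over function fields. {\em Invent. Math.}, 229:751--927, 2022.

\bibitem{Weil} A.~Weil. Sur certains groupes d'op\'erateurs unitaires. {\em Acta Math.}, 111:143--211, 1964.

\bibitem{Zyw} D.~Zywina. A refinement of Koblitz's conjecture. {\em Int. J. Number Theory}, 7:739--769, 2011.

\end{thebibliography}

\end{document}
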